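# Optimal control methods for Hamiltonians with many fast tones

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop an algorithm for the gate fidelity and its gradient when shaped control fields are mixed with $K$ fast carriers. Its cost and guaranteed error $\varepsilon$ do not depend on the carrier frequencies or the drift energies, and no nonresonance condition is needed. In Dyson-series solvers, the number of perturbative terms multiplies the number of subpixels. In our algorithm these numbers add. The resulting cost is $\exp\sqrt{\ln(2K+1)\ln(1/\varepsilon)}$, up to factors polynomial in $K$ and $\ln(1/\varepsilon)$. At high precision this is provably smaller, in the worst case, than any piecewise exponential-polynomial description of the evolution. We also show that the problem is #P-hard for a single qubit, and that neither square root can be lowered to a smaller power under the Satisfiability Hypothesis.

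## I. Introduction

The gates of a quantum processor are driven by shaped pulses, which are often designed by gradient methods such as GRAPE [1]. Each iteration requires the fidelity of a trial pulse and its derivatives with respect to all controls. As devices grow, these pulses carry more tones, and the model has to retain their crosstalk, counter-rotating terms and multiphoton resonances.

Motzoi, Gambetta, Merkel and Wilhelm [2] separated the slow pixels of the waveform generator from the fast subpixels used for integration, and linked the two by a transfer function. This keeps the search space small, but the subpixels must still resolve the fast dynamics.

Much has been done since to reduce this cost. There are Magnus propagators [3], Filon methods [4] and commutator series for the gradient [5]. Averaging gives accuracy uniform in the fast timescale for a fixed number of frequencies obeying a Diophantine condition [6]. Many-mode Floquet theory [7,8] converges rapidly, but its basis grows exponentially with the number of tones. Closest to our work are the Dysolve algorithm of Shillito *et al.* [9] and its refinement by Puzzuoli *et al.* [10] (see also Ref. [11]). They integrate the oscillations in advance, store a table of Dyson terms, and contract this table with the controls on every subpixel. At order $p$, the resulting frequency-independent cost bound scales as $K^p\varepsilon^{-1/p}$.

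In this article, we replace this product by the sum $K^p+\varepsilon^{-1/p}$, for both the fidelity and the gradient. We construct one formal solution over a whole pixel, without small denominators, and evaluate it on all subpixel boundaries at once. The subpixel propagators are then quotients of neighboring values. Optimizing $p$ halves the leading exponent of the best such product bound. To our knowledge, the additive cost and the accompanying lower bounds are new. All results are analytical, and we report no benchmarks.

Section II states the problem and Sec. III reviews the cost of existing solutions. Section IV derives the algorithm, and Sec. V treats specific transfer functions. Section VI gives three applications, two of which yield lower bounds. We conclude in Sec. VII.

## II. The control problem

We consider a $d$-level system with

$$H(t)=H_0+\sum_{k=1}^K c_k(t)\cos(\omega_kt+\psi_k)H_k .\tag{2.1}$$

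The operators are Hermitian, $\|H_k\|\le1$ for $k\geq1$, and we work in the eigenbasis of $H_0$, whose energies are $E_a$. The energies, frequencies and phases are arbitrary real numbers. We call each term in the sum a tone. The performance index is

$$\Phi=|\chi|^2,\qquad \chi=\frac1{d_Q}\operatorname{Tr}\big[U_{\rm ideal}^\dagger U(T)\mathbb P_Q\big],\tag{2.2}$$

where $\mathbb P_Q$ projects onto the computational subspace, of dimension $d_Q$.

The gate time $T$ is divided into $N$ pixels of length $\Delta t$. On pixel $j$, each envelope is a polynomial $c_{k,j}(x)$ of degree at most $q$, where $x\in[-\frac12,\frac12]$ is the time from the pixel's center in units of $\Delta t$. We denote its Chebyshev coefficients by $s_{k,j,m}$. Section V relates these to the input controls. We measure the strength of a pulse by its area,

$$A(c)=\sum_j a_j,\qquad a_j=\Delta t\sum_k\max_{|x|\le1}|c_{k,j}(x)| ,\tag{2.3}$$

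where the maximum is taken over the doubled pixel. We write $A=A(c)$ for the pulse being evaluated.

Given $0<\varepsilon\le1$, the task is to compute a value $\tilde\Phi$ and a gradient $D\tilde\Phi$ with respect to all $s_{k,j,m}$, such that

$$|\tilde\Phi-\Phi|\le\varepsilon,\qquad |D\tilde\Phi[\delta c]-D\Phi[\delta c]|\le\varepsilon A(\delta c)\tag{2.4}$$

for every variation $\delta c$. In particular, each partial derivative is correct to $\varepsilon\Delta t$. We set

$$b=\ln[140(N+A)/\varepsilon].\tag{2.5}$$

The symbol $\tilde O$ hides factors polynomial in $b$, $q$ and $\ln K$. We count arithmetic operations, including roundings and evaluations of elementary functions. Appendix B treats finite precision.

## III. The standard algorithms

The method of Ref. [2] freezes $H(t)$ on each subpixel and multiplies the resulting exponentials. Its error estimate involves $dH/dt$, and hence grows with the carrier frequencies.

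A Dyson series in the drive avoids this dependence. If the drive has norm $O(1)$ on a unit interval, its $n$-th term on a subpixel of length $1/M$ is $O(M^{-n})$ at any frequency. Truncating at order $p$ gives a total error $O(M^{-p})$. Even for constant envelopes, however, the terms through order $p$ carry up to

$$R=\binom{2K+p}{p}\tag{3.1}$$

different combinations of the signed tones $\pm\omega_k$. The solvers of Refs. [9,10] sum their table on every subpixel. Disregarding the cost of preparing it, they therefore use of order $RM\sim K^pe^{b/p}$ matrix operations. For large $K$, the best choice of $p$ gives $\exp(2\sqrt{b\ln K})$ to leading order in the exponent.

## IV. The new algorithm

We use several known ideas. Writing a propagator as a quotient of formal series is Chen's identity [12], which Ref. [13] uses to obtain iterated integrals over subintervals. Using a particular solution that ignores the initial condition follows Levin [14]. We also use a windowed Fourier extension [15], a nonuniform fast Fourier transform (FFT) [16], and reverse differentiation [17].

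Fix an integer $1\le p\le b+1$, let $M$ be the smallest power of two with $M\ge e^{b/p}$, and put

$$h=1/M,\qquad \eta=(16M)^{-p}.\tag{4.1}$$

Both $\ln M$ and $\ln(1/\eta)$ are $O(b)$.

Cut pixel $j$ into $\max(1,\lceil a_j\rceil)$ equal segments. There are at most $N+A$ segments. Each has area at most one, because a doubled segment lies inside the doubled pixel. On a given segment we rescale time to $x\in[-\frac12,\frac12]$, keeping the same symbols for the rescaled quantities, and write $H=H_0+V(x)$. To control the gradient later, we allow complex envelopes with

$$\sum_k\|c_k\|\le2,\qquad \|c_k\|=\max_{|x|\le1}|c_k(x)|.\tag{4.2}$$

### A. A formal solution without small denominators

Appendix A constructs trigonometric polynomials

$$f_k(x)=\sum_{|m|\le B}f_{k,m}e^{i\pi mx/2},\qquad B=\tilde O(1),$$

which depend linearly on $c_k$ and obey $|f_k|\le\|c_k\|$ on the real line. Let $W$ be the drive $V$ with each $c_k$ replaced by $f_k$. Then $\|W(x)\|\le2$ for all real $x$, and the construction ensures

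$$\|W(x)-V(x)\|\le\eta,\qquad \|W(x-2)\|\le\eta\qquad(|x|\le\tfrac12).\tag{4.3}$$

Starting from $Z_0=1$, define

$$Z_n(x)=-i\int_0^2e^{-iH_0y}\,(WZ_{n-1})(x-y)\,e^{iH_0y}\,dy .\tag{4.4}$$

By induction, $\|Z_n(x)\|\le4^n$. Substituting $y\to x-y$ and differentiating gives

$$iZ_n'=[H_0,Z_n]+(WZ_{n-1})(x)-e^{-2iH_0}(WZ_{n-1})(x-2)e^{2iH_0}.\tag{4.5}$$

On the segment, the last term is negligible by Eq. (4.3), so the $Z_n$ satisfy the equations of perturbation theory up to a small residual.

The advantage of the sliding integral (4.4) is that it creates no new frequencies. It maps a term $Ce^{i\nu x}$ of $WZ_{n-1}$ to $C'e^{i\nu x}$, with

$$C'_{aa'}=-2i\,e^{-i\theta}\,\frac{\sin\theta}{\theta}\,C_{aa'},\qquad\theta=\nu+E_a-E_{a'}.\tag{4.6}$$

This is regular at every resonance, and the integral form shows that $\|C'\|\le2\|C\|$. Hence

$$Z_n(x)=\sum_jC_je^{i\nu_jx},\qquad \sum_j\|C_j\|\le(8B+4)^n .\tag{4.7}$$

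Each term is labeled by a multiset of $n$ signed tones and an integer $|m|\le nB$. There are $R$ multisets of size at most $p$. A multiset of size $n$ receives contributions from at most $n$ multisets of size $n-1$. The tables for $Z_1,\dots,Z_p$ thus cost $\tilde O(d^3R)$ operations.

### B. Evaluation on all subpixels

We need $Z_n$ at the points $x_l=lh-\frac12$, for $0\le l\le M$. Write $\nu_j=2\pi n_j+\theta_j$, with $n_j$ an integer and $|\theta_j|\le\pi$. Expanding $e^{i\theta_jx_l}$ gives the approximation

$$\tilde Z_n(x_l)=\sum_{m<Q}\frac{(ix_l)^m}{m!}\sum_j(-1)^{n_j}\theta_j^m\,C_j\,e^{2\pi in_jl/M}.\tag{4.8}$$

The last exponential depends only on $n_j$ modulo $M$. After collecting terms with equal residue, the inner sum is one FFT of length $M$, however large the frequencies are.

The error is at most $(8B+4)^n(\pi/2)^Q/Q!$. A choice $Q=\tilde O(1)$ makes this at most $\eta h$ for all $n\le p$. This step costs $\tilde O(d^2(R+M))$ operations.

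### C. The subpixel propagators

The series $\sum_nZ_n$ need not converge, so we keep its orders separate. Introduce a formal variable $\lambda$, and compute with matrix polynomials modulo $\lambda^{p+1}$. Put $\tilde Z=1+\sum_{n=1}^p\lambda^n\tilde Z_n$, and likewise for $Z$. The subpixel propagator is

$$\tilde U_l=\Big[\tilde Z(x_{l+1})\,e^{-iH_0h}\,\tilde Z(x_l)^{-1}\bmod\lambda^{p+1}\Big]_{\lambda=1}.\tag{4.9}$$

The inverse follows without division from $(\tilde Z^{-1})_n=-\sum_{m=1}^n\tilde Z_m(\tilde Z^{-1})_{n-m}$. Each subpixel therefore takes $O(p^2)$ matrix products, independent of $K$.

To bound the error, we use the submultiplicative norm

$$\|Y\|_*=\sum_{n=0}^p16^{-n}\|Y_n\|.$$

Since $\|Z-1\|_*\le\frac13$, we have $\|Z\|_*\le\frac43$ and $\|Z^{-1}\|_*\le\frac32$. Equations (4.3) and (4.5) give, on the segment,

$$iZ'=[H_0,Z]+\lambda VZ+\rho,\qquad\|\rho\|_*\le\tfrac1{16}\cdot2\eta\cdot\tfrac43=\tfrac\eta6 .$$

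Consequently $Y(x)=Z(x)e^{-iH_0(x-x_l)}Z(x_l)^{-1}$ obeys $Y(x_l)=1$ and

$$iY'=(H_0+\lambda V)Y+\rho(x)\,e^{-iH_0(x-x_l)}Z(x_l)^{-1}.$$

Let $G(x,y)$ be the Dyson series of the propagator of $H_0+\lambda V$. Its coefficients satisfy $\|G_n(x,y)\|\le[2(x-y)]^n/n!$, so $\|G\|_*\le e^{1/8}$. Duhamel's formula yields

$$\|Y(x_{l+1})-G(x_{l+1},x_l)\|_*\le h\,e^{1/8}\cdot\tfrac\eta6\cdot\tfrac32\le\tfrac13\eta h.\tag{4.10}$$

Next, the FFT error is $\|\tilde Z-Z\|_*\le\xi=\eta h/15$. It follows that $\|\tilde Z^{-1}\|_*\le2$ and $\|\tilde Z^{-1}-Z^{-1}\|_*\le3\xi$. Replacing $Z$ by $\tilde Z$ thus changes $Y(x_{l+1})$ by at most $6\xi$. Together with Eq. (4.10), the error is at most $\eta h$.

Setting $\lambda=1$ enlarges this by at most $16^p$. Adding the tail of the Dyson series, and using $h\le\frac12$, we find for the exact subpixel propagator $U_l$

$$\|\tilde U_l-U_l\|\le16^p\eta h+e^{2h}\frac{(2h)^{p+1}}{(p+1)!}\le7M^{-p-1}.\tag{4.11}$$

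Summed over all subpixels of all segments, the error is at most $7(N+A)e^{-b}=\varepsilon/20$.

### D. The fidelity and its gradient

Let $\tilde U$ be the time-ordered product of all $\tilde U_l$, and define $\tilde\chi$ and $\tilde\Phi$ from Eq. (2.2). With the segments held fixed, $\tilde\chi$ is a polynomial in the $s_{k,j,m}$, evaluated by additions and multiplications. The Baur–Strassen theorem [17] states that all first derivatives of such a polynomial can be computed with a constant multiple of the operations needed for its value. This supplies $D\tilde\Phi=2\operatorname{Re}(\tilde\chi^*D\tilde\chi)$.

It remains to show that this gradient is accurate. Take $A(\delta c)=1$, and consider the envelopes $c+\zeta\,\delta c$ for complex $|\zeta|\le1$. They satisfy Eq. (4.2) on every segment.

The anti-Hermitian part of the Hamiltonian has integrated norm at most one. Hence $\|U_l\|\le e^{\gamma_l}$, with $\gamma_l\ge0$ and $\sum_l\gamma_l\le1$. Expanding the product gives

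$$\|\tilde U-U(T)\|\le\prod_l\big(e^{\gamma_l}+\|\tilde U_l-U_l\|\big)-\prod_le^{\gamma_l}\le e\,(e^{\varepsilon/20}-1)\le\varepsilon/6 .$$

Thus the analytic function $\tilde\chi-\chi$ is bounded by $\varepsilon/6$ on the unit disk in $\zeta$. By Cauchy's estimate, so is its derivative at $\zeta=0$. At that point, unitarity gives $|\chi|\le1$ and $|D\chi[\delta c]|\le1$. Both inequalities in Eq. (2.4) follow, and we have proved our main result.

**Result 1.** *For every integer $1\le p\le b+1$, the fidelity and its full gradient can be computed to the accuracy (2.4) with*

$$\tilde O\!\left((N+A)\,d^3\left[\binom{2K+p}{p}+e^{b/p}\right]\right)\tag{4.12}$$

*operations, uniformly in $H_0$ and in all frequencies and phases. In particular, the cost is*

$$\tilde O\!\left((N+A)\,d^3\min\left\{K\,e^{\sqrt{b\ln(2K+1)}},\ \big[e(2+b/K^2)\big]^{2K}\right\}\right).\tag{4.13}$$

For the first bound in Eq. (4.13), take $p=\lceil\sqrt{b/\ln(2K+1)}\rceil$ and use $R\le(2K+1)^p$. For the second, take $p=\lceil b/K\rceil$ and use $R\le[e(1+p/2K)]^{2K}$.

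## V. Transfer functions

A linear transfer function $s=\mathcal Tu$ connects the input controls $u$ to the coefficients $s$. As in Ref. [2], the gradient with respect to $u$ follows from the chain rule, $\nabla_u\Phi=\mathcal T^{\mathsf T}\nabla_s\Phi$.

### A. Cubic spline interpolation

If the pixel boundaries are placed at the knots, a cubic spline has exactly the required form with $q=3$. For the local interpolation of Ref. [2], each piece depends on four controls, so $\mathcal T$ is banded.

### B. Gaussian filters

For the filter $\exp(-\omega^2/\omega_0^2)$, the response to pixel $j$ is

$$\mathcal T_j(t)=\frac{\omega_0}{2\sqrt\pi}\int_{j\Delta t}^{(j+1)\Delta t}e^{-\omega_0^2(t-t')^2/4}\,dt' .$$

These functions are entire, and $\sum_j|\mathcal T_j(t+iy)|\le e^{\omega_0^2y^2/4}$. Apply Cauchy's estimate on a disk of radius $2\Delta t$ around the center of a pixel. The Taylor polynomial of degree $q$ then approximates the envelope on the doubled pixel to within $2^{-q}e^{(\omega_0\Delta t)^2}u_{\max}$, where $u_{\max}$ is the largest control amplitude.

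In the norm $\sum_k\int|c_k|\,dt$, the first and second derivatives of $\Phi$ are bounded by 2 and 4. A degree

$$q=O\big((\omega_0\Delta t)^2+\ln[2(N+KTu_{\max})/\varepsilon]\big)$$

therefore changes $\Phi$ by $O(\varepsilon)$ and each $\partial\Phi/\partial u_{k,j}$ by $O(\varepsilon\Delta t)$. The matrix $\mathcal T$ and its transpose are discrete convolutions, which can be applied by FFT.

### C. Carriers and Fourier components

Carriers are already part of Eq. (2.1). An oscillating drift is a tone whose envelope is not varied. A pulse specified by Fourier amplitudes is the case $N=1$, $q=0$.

For robustness against unknown phases, Ref. [2] averages $\Phi$ over sampled values of $\psi_k$. The bounds (2.4) hold for that average as well, with one evaluation per sample.

## VI. Applications

We consider a few carriers, then many tones, and finally a qubit whose gradient counts multiphoton resonances.

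### A. Optimization with a few carriers

In the laboratory frame, the anharmonic oscillator of Ref. [2] has $d=3$ and $K=2$. Its two-qubit example has $d=4$ and $K=4$, with the coupling included in $H_0$. The change to the rotating frame can be absorbed into $U_{\rm ideal}$.

The second bound in Eq. (4.13) gives a cost of $N+A$ times a fixed power of $b$. This includes the filter and all counter-rotating terms, and it holds for every carrier frequency and detuning.

### B. Optimization with many tones

Now let $K$ grow with $N$, $A$, $d$ and $q$ bounded, and demand $\varepsilon=K^{-\beta}$. Equation (4.12) with $p=\lceil\sqrt\beta\rceil$ gives the cost

$$\tilde O\big(K^{\lceil\sqrt\beta\rceil}\big).\tag{6.1}$$

The product bound of Sec. III is at best $K^{2\sqrt\beta}$. For $\varepsilon=K^{-4}$, for example, $K^4$ is replaced by $K^2$.

One might hope to close this gap by adaptive steps or by pruning the Dyson table. We show that this is impossible for methods that write out the evolution.

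Define the *size* of an exponential polynomial $\sum_\nu P_\nu(t)e^{i\nu t}$ as $\sum_\nu(1+\deg P_\nu)$. An *explicit trajectory* is a partition of $[0,T]$ into intervals, with a nonzero matrix exponential polynomial on each. Its size is the sum of their sizes. Examples are time steps with polynomial interpolation, Filon interpolants, truncated Floquet expansions, and truncated Dyson series regarded as functions of the time within each step.

**Result 2.** *Fix $\beta\ge3$. For every sufficiently large $K$, there is a qubit problem with at most $K$ tones, $N=1$, $q=0$ and $A\le1$, for which every explicit trajectory within $K^{-\beta}$ of $U(t)$ at all times has size at least $K^{\sqrt{2\beta}-4}$.*

For large $\beta$, this exceeds the entire cost (6.1) by a power of $K$. Our algorithm avoids the bound because it never expands the quotient (4.9) into exponentials.

To prove Result 2, let $\kappa$ be the largest integer with $(\kappa+1)(\kappa+2)/2\le\beta$. Put $r=\lfloor K/\kappa\rfloor$, $D=\lceil\beta\rceil$ and $\Gamma=2Dr+1$. Constants below depend only on $\beta$. Take $T=2\pi$ and

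$$H(t)=\sum_{j=1}^\kappa\sum_{a=1}^rz_j\,a\Gamma^{j-1}\cos(a\Gamma^{j-1}t)\,|1\rangle\langle1|,\qquad z_j=\frac1{2\pi\kappa r^2\Gamma^{j-1}} .$$

Then $A\le1$, and

$$\langle1|U(t)|1\rangle=\prod_{j=1}^\kappa F_j(t),\qquad F_j(t)=\exp\Big[-iz_j\sum_{a=1}^r\sin(a\Gamma^{j-1}t)\Big].$$

Let $g_j$ be the expansion of $F_j$ through order $D$ in $z_j$. It is within $(rz_j)^{D+1}\le r^{-\beta}$ of $F_j$, and its frequencies are $m\Gamma^{j-1}$ with $|m|\le Dr$. For $1\le m\le r$, its Fourier coefficient is $-z_j/2$ up to an error $(rz_j)^2\le z_j/2\pi$. The modulus of this coefficient is therefore at least $z_j/4$.

Expansions in base $\Gamma$ with digits $|m|\le Dr$ are unique, so coefficients multiply without cancellation. The product $g_{\ge j}=g_j\cdots g_\kappa$ has period $h_j=2\pi\Gamma^{1-j}$, and it has at least $r^{\kappa-j+1}$ Fourier coefficients of modulus at least

$$\prod_{i=1}^\kappa\frac{z_i}4\ge C\,r^{-\kappa(\kappa+3)/2}\ge C\,r^{1-\beta}\tag{6.2}$$

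for some constant $C>0$.

Consider an interval of the trajectory, with length $\ell$ and size $\Sigma$. Suppose first that $\ell>2h_\kappa$, and let $j$ be the smallest index with $2h_j<\ell$. Then $j\ge2$ and $\ell\le2h_{j-1}\le4\pi r^{2-j}$. Choose a subinterval $[t_0,t_0+2h_j]$.

The exponent of $(F_1\cdots F_{j-1})^{-1}$ has frequencies at most $2\pi/h_j$ and total amplitude at most one. This function is therefore bounded by a constant on the complex disk of radius $2h_j$ around $t_0+h_j$. A Taylor polynomial of degree $\mu=O(\ln r)$ approximates it on the subinterval to within $r^{-\beta}$. Multiplying the $\langle1|\cdot|1\rangle$ entry of the trajectory by this polynomial gives an exponential polynomial $P$ with two properties. Its size is at most $(\mu+1)\Sigma$, and $|P-g_{\ge j}|=O(r^{-\beta})$ on the subinterval.

Compare the integral operators with kernels $P(t_0+t+t')$ and $g_{\ge j}(t_0+t+t')$ on $L^2([0,h_j],dt/h_j)$. By the binomial theorem, the first has rank at most the size of $P$. The singular values of the second are the moduli of the Fourier coefficients of $g_{\ge j}$. The two operators differ in norm by $O(r^{-\beta})$, which for large $r$ is below the bound (6.2). Hence

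$$(\mu+1)\Sigma\ge r^{\kappa-j+1}\ge\frac{\ell\,r^{\kappa-1}}{4\pi}.$$

If instead $\ell\le2h_\kappa\le4\pi r^{1-\kappa}$, the resulting inequality $(\mu+1)\Sigma\ge\ell r^{\kappa-1}/4\pi$ holds simply because $\Sigma\ge1$. Summing over the intervals gives a total size of at least $r^{\kappa-1}/[2(\mu+1)]$. Since $\kappa>\sqrt{2\beta}-3$, Result 2 follows.

### C. Optimization at multiphoton resonances

The last example limits arbitrary algorithms, whose running time we now count in bit operations. Encoding subset sums in trigonometric integrals goes back to Plaisted [18], and hardness of a leading Taylor coefficient has been used for many-spin dynamics [19]. Here we need a single qubit, a pulse of bounded area, and a sharp estimate of the required precision.

**Result 3.** *Consider $\kappa$ nonempty lists of integers in $[0,S]$, with $S\geq1$ and $r$ entries in total, and an integer target $\tau\in[0,\kappa S]$. Let $\mathcal N$ be the number of ways to select one entry from each list with sum $\tau$. Then $\mathcal N$ is determined by one gradient evaluation with $d=2$, $N=1$, $q=0$, $A\le1$, $K=r+1$ and*

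$$\ln(1/\varepsilon)=O\big(\kappa\ln S+\kappa^2\ln(2r/\kappa)\big).\tag{6.3}$$

To construct the instance, put $S'=(\kappa+1)S$. Add $2^jS'$ to every entry of list $j$, for $0\le j<\kappa$, and add $(2^\kappa-1)S'$ to the target. Call the results $v_1,\dots,v_r$ and $\tau'$. All are at most $X=2^\kappa S'$.

A sum of $\kappa$ powers of two equals $2^\kappa-1$ only if each of $1,2,\dots,2^{\kappa-1}$ occurs once. Since $\kappa S<S'$, exactly $\kappa!\,\mathcal N$ ordered $\kappa$-tuples of the $v_k$, with repetition allowed, sum to $\tau'$.

Set $\Omega=(\kappa+3)X$, $\omega_k=\Omega+v_k$ and $\Delta=\kappa\Omega+\tau'$. Take $T=2\pi$ and

$$H(t)=\Big[\Delta-z\sum_{k=1}^r\omega_k\cos(\omega_kt)\Big]|1\rangle\langle1|+g\,\sigma_x,\tag{6.4}$$

with target $U_{\rm ideal}=(1-i\sigma_x)/\sqrt2$.

At $g=0$, the propagator is $\operatorname{diag}(1,e^{-i\varphi(t)})$, where $\varphi(t)=\Delta\,t-z\sum_k\sin\omega_kt$. Thus $U(T)=1$. First-order perturbation theory gives $\partial_gU(T)=-iI\sigma_x$, with $I=\int_0^{2\pi}e^{i\varphi}dt$, which is real by symmetry. Then $\chi=1/\sqrt2$ and $\partial_g\chi=I/\sqrt2$, so

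$$\frac{\partial\Phi}{\partial g}=I=\sum_{n\ge0}\frac{(z/2)^n}{n!}\int_0^{2\pi}e^{i\Delta\,t}\Big[\sum_k\big(e^{-i\omega_kt}-e^{i\omega_kt}\big)\Big]^ndt .\tag{6.5}$$

A term survives the integration only if a signed sum of $n$ frequencies equals $\Delta$. For $n\le\kappa+1$, such a sum is $j\Omega$ plus a number of modulus at most $(\kappa+1)X$, where $|j|\le n$ and $j\equiv n\pmod2$. Resonance requires $|j-\kappa|\Omega\le(\kappa+2)X<\Omega$. Hence $j=n=\kappa$, and all signs are positive. Bounding the remaining orders by Taylor's theorem gives

$$\left|\frac I{2\pi}-\Big(\frac z2\Big)^\kappa\mathcal N\right|\le\frac{(rz)^{\kappa+2}}{(\kappa+2)!}\le\Big(\frac z2\Big)^\kappa\Big(\frac{6r}\kappa\Big)^\kappa\frac{(rz)^2}6 .$$

Choose $z$ as the largest power of $\frac12$ with

$$(rz)^2\le(\kappa/6r)^\kappa,\qquad 7rz(\kappa+4)X\le1 .$$

The second condition ensures $A\le1$. With $\varepsilon=(z/2)^\kappa/6$, Eq. (2.4) determines $I/2\pi$ to within $\varepsilon$, and hence $\mathcal N$ to within $\frac13$. Rounding gives $\mathcal N$, and this $\varepsilon$ satisfies Eq. (6.3). The constants $\pi$ and $\sqrt2$ in the input are needed only to polynomially many digits. This proves Result 3.

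We apply this to Subset Sum with $n$ integers of $O(n)$ bits. The counting version is #P-hard, and the textbook reduction from satisfiability [20] gives $n$ linear in the formula length. Divide the integers into blocks of at most $m$, and list the subset sums of each block, as in Ref. [21]. With $\kappa=\lceil n/m\rceil$, two choices are useful:

$$\begin{aligned}m&=1:&K&=O(n),&b&=O(n^2),\\ m&=\lceil\sqrt n\rceil:&\ln K&=O(n^{1/2}),&b&=O(n^{3/2}).\end{aligned}\tag{6.6}$$

The first choice shows that the gradient problem is #P-hard. A cost polynomial in both $K$ and $\ln(1/\varepsilon)$ is therefore impossible unless P = NP.

For quantitative bounds we use the Satisfiability Hypothesis [22]. It states that formulas of length $n$ cannot be decided in time $2^{O(n^\alpha)}$ for any $\alpha<1$. We do not assume the stronger exponential time hypothesis, which recent preprints report to be false [23]. Substituting Eq. (6.6) shows that the Satisfiability Hypothesis excludes the following costs, even with additional factors polynomial in $K$ and $b$:

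- $\exp[O(b^\alpha(\ln K)^{\alpha'})]$ with $\alpha<\frac12$ and any $\alpha'$, by the first choice.
- $\exp[O(b^{1/2}(\ln K)^{\alpha'})]$ with $\alpha'<\frac12$, by the second choice.
- $\exp[O(K^\alpha)]$ with $\alpha<1$, by the first choice.

Thus the powers appearing in the exponents of Eq. (4.13) are optimal under this hypothesis. Without any hypothesis, the second choice shows that a cost $\exp[o(\sqrt{b\ln K})]$ would count Subset Sum solutions in time $2^{o(n)}$.

## VII. Conclusions

We have given an algorithm for the fidelity and gradient of filtered multitone pulses whose cost is independent of the fast timescales, with an error guarantee that holds at every resonance. One perturbative table serves all the subpixels of a segment, so the table size and the subpixel count add. At high precision and in the worst case, no explicit trajectory is as compact as this calculation. Under the Satisfiability Hypothesis, no algorithm can lower the powers in the exponent of its cost.

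The best constant multiplying $\sqrt{b\ln K}$ remains open, and we have shown only that it is at most one. The polynomial factors hidden in $\tilde O$ are also substantial and have not been optimized. Finding the number of tones at which the method becomes faster in practice will require numerical work.

## Appendix A: Periodic extension of the envelopes

Choose the smallest integer $m$ with $2(q^2+1)2^{-m}\le\eta$. With $y=\cos^2(\pi x/4)$, define the window

$$w(x)=\sum_{j=m+1}^{2m+1}\binom{2m+1}{j}y^j(1-y)^{2m+1-j}.$$

It obeys $0\le w\le1$ and $w(x-2)=1-w(x)$. For $|x|\le\frac12$ we have $y\ge\frac12$, and therefore

$$1-w(x)\le4^my^m(1-y)^{m+1}\le\sin^{2m}(\pi x/2)\le2^{-m}.$$

Let $\vartheta(x)$ be the Taylor polynomial of degree $2m+1$ of $(2/\pi)\arcsin$, evaluated at $\sin(\pi x/2)$. The coefficients of the full series are nonnegative and sum to one. Hence $|\vartheta|\le1$ on the real line, and $|\vartheta(x)-x|\le2^{-m}$ for $|x|\le\frac12$.

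Now set $f_k(x)=w(x)\,c_k(\vartheta(x))$. This is linear in $c_k$, is bounded by $\|c_k\|$, and has degree at most $B=(2m+1)(q+1)$ in $e^{\pm i\pi x/2}$. Markov's inequality $\|c_k'\|\le q^2\|c_k\|$ gives, for $|x|\le\frac12$,

$$|f_k(x)-c_k(x)|\le(q^2+1)2^{-m}\|c_k\|,\qquad|f_k(x-2)|\le2^{-m}\|c_k\|.$$

Summing over $k$ and using Eq. (4.2) proves Eq. (4.3).

## Appendix B: Finite precision

The frequencies, energies and phases enter only through constants such as those in Eqs. (4.6) and (4.8). These can be computed in time polynomial in the input length and in the number of digits requested. The rest of the algorithm consists of additions and multiplications.

Arrange long sums and the time-ordered product as balanced trees. The depth of the calculation is then polynomial in $b$, $q$, $\ln K$ and $\ln d$. By Eq. (4.7) and the bounds in Secs. IV C and IV D, so is the logarithm of the largest intermediate value $\Lambda$. The same holds for the reverse sweep, whose values are sums over paths of products of forward values and constants.

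Each layer amplifies a small absolute error by at most $O(1+\Lambda)$. Polynomially many digits therefore suffice. Equation (4.13) thus also bounds the bit cost, up to a factor polynomial in the input length and $b$.
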